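\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\def\pf{\noindent{\bf Proof:} \ }
\def\endpf{\hfill$\square$\bigskip}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\B{{\bf B}}
\DeclareMathOperator{\INF}{INF}
\DeclareMathOperator{\SUP}{SUP}
\DeclareMathOperator{\LEN}{LEN}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{OBSTRUCTIONS TO MAKING BRAIDS POSITIVE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that finitely many $n$-braids can be made positive by a single conjugation if and only if the characteristic polynomial of the sum of their Lawrence--Krammer matrices contains no negative power of the variable $t$. Equivalently, every product of at most $n(n-1)/2$ of them is conjugate to a positive braid. The same test decides any system of two-variable inequalities in the prefix order. It gives an exact formula for the joint minimal displacement of a finite set of braids. It also places the summit problem, for one braid or for many, in logarithmic space when $n$ is fixed and in ${\rm NC}^2$ when $n$ is part of the input.
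\end{abstract}

\section{Introduction}
\label{section:introduction}

This article is about deciding how far a braid, or a list of braids, can be simplified by conjugation, without carrying out the simplification. We bring together two bodies of work:
\begin{itemize}
\item Garside's theory, in which the braid group is a lattice and the complexity of a braid is its position between two powers of the half twist.
\item Krammer's proof of linearity, in which that position appears as a degree in a matrix of Laurent polynomials.
\end{itemize}

Let $\B_n$ be the braid group on $n\ge 3$ strands, with generators $\sigma_1,\dots,\sigma_{n-1}$. Let $\B_n^+$ be the monoid of positive braids and let $\Delta$ be the half twist. Throughout the paper
$$N=n(n-1)/2,$$
which is the number of crossings in $\Delta$. We write $x\preceq y$ when $x^{-1}y\in\B_n^+$, and put
$$\inf g=\max\{p:\Delta^p\preceq g\},\qquad \sup g=\min\{r: g\preceq\Delta^r\}.$$
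Thus $g$ is positive exactly when $\inf g\geq 0$. The largest value of $\inf$ and the least value of $\sup$ on the conjugacy class of $g$ are its {\it summit infimum} and {\it summit supremum}.

By the {\it summit problem} we mean the following. Given braids $g_1,\dots,g_m$ and integers $p_i,r_i$, is there a braid $x$ such that
\begin{equation}
\label{equation:summit}
\Delta^{p_i}\preceq x^{-1}g_ix\preceq\Delta^{r_i}\qquad\text{for all } i\,?
\end{equation}
We allow any of the bounds to be omitted. There are several reasons to study this problem.
\begin{enumerate}
\item For $m=1$ it is the first stage of the solution of the conjugacy problem by Garside \cite{Ga} and Elrifai and Morton \cite{EM}. For larger $m$ it plays the same role in the simultaneous conjugacy problem \cite{LL1,GM,KTV}.
\item It includes the question whether a closed braid is isotopic, in the complement of its axis, to a positive closed braid.
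\item It asks for a point of the group that is moved only a little by each of finitely many elements. Breuillard and Fujiwara \cite{BF} studied this {\it joint minimal displacement} for isometries of trees, hyperbolic spaces and symmetric spaces. They compared it with the translation lengths of short products, by analogy with Bochi's inequality for matrices \cite{Bo}.
\end{enumerate}

The known algorithms for the summit problem improve the given braids one conjugation at a time. Birman, Ko and Lee \cite{BKL} showed that for one braid polynomially many steps suffice. Lists of braids were treated by Lee and Lee \cite{LL1}, Gonz\'alez-Meneses \cite{GM}, and Kalka, Tsaban and Vinokur \cite{KTV}. In all of these each step depends on the normal forms produced by the preceding one. Elder and Kalka \cite{EK} obtained logarithmic space algorithms for normal forms and conjugacy in the linear Garside groups of spindle type, a class modelled on $\B_3$. To our knowledge it has been open whether the summit problem can be solved in logarithmic space, or even in ${\rm NC}$, for any $n\geq4$ and even for a single braid.

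On the algebraic side, Bigelow \cite{Bi} and Krammer \cite{Kr} proved that Lawrence's representation \cite{La} is faithful. Krammer proved more: the lowest power of $t$ in the matrix of $g$ is $t^{\inf g}$, and the generators have nonnegative matrices at $t=0$. The second fact is the one we exploit. It means that nothing cancels in the lowest degree when the matrices of {\it different} braids are added. The powers of a single matrix can therefore keep track of all words in $g_1,\dots,g_m$ at once.

Our main result is Theorem \ref{theorem:criterion}, which replaces the search for $x$ by a condition on one characteristic polynomial. Theorem \ref{theorem:displacement} deduces an exact Bochi-type formula for the braid groups, and Theorem \ref{theorem:complexity} gives the complexity bounds stated in the abstract. For a single braid, the relation between the summit infimum and the growth of $\inf g^k$ is due to Lee and Lee \cite{LL2,LL3}. The nearest result for sets that we know is Breuillard's theorem \cite{Br} that, over an ultrametric field, the joint spectral radius is attained on a product of bounded length. That theorem concerns arbitrary matrices and requires examining the products individually. Positivity is what allows us to use their sum, and to stop at length $N$.

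We should say at once what we do not obtain. Our test decides whether $x$ exists and bounds its length, but does not produce it in logarithmic space. The computation of normal forms, and the full conjugacy problem, in logarithmic space remain open for $n\geq4$.

The paper is arranged as follows. Section \ref{section:representation} fixes conventions and isolates the facts we need about the representation. In Section \ref{section:walks} we attach a matrix to a system of braid inequalities and show that it controls every product of the given braids. Section \ref{section:detecting} contains the criterion, with examples. Sections \ref{section:displacement} and \ref{section:complexity} give the geometric and the algorithmic consequences. Section \ref{section:questions} lists some open problems.

\section{The lattice and the representation}
\label{section:representation}

\subsection{The prefix order}

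We use the following standard facts \cite{Ga,EM}. The order $\preceq$ is a lattice order, and we write $\wedge$ for the meet. It is invariant under left multiplication. It is also invariant under right multiplication by $\Delta$, because $\Delta$ normalizes $\B_n^+$. The element $\Delta^2$ generates the center. For all $g,h\in\B_n$ and $p\in\Z$,
\begin{equation}
\label{equation:inf}
\inf gh\geq\inf g+\inf h,\qquad \inf g\Delta^p=\inf g+p,\qquad \sup g=-\inf g^{-1}.
\end{equation}
If $\varepsilon(g)$ denotes the exponent sum, then
\begin{equation}
\label{equation:exponent}
\inf g\leq\varepsilon(g)/N\leq\sup g.
\end{equation}

Each interval of the order is finite, since there are finitely many positive words of a given length. It follows that every nonempty subset $W$ with a lower bound has a meet. Indeed, fix $w_0\in W$. The meets of the finite subsets of $W$ containing $w_0$ lie in a finite interval and are closed under $\wedge$, so one of them is least.

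By (\ref{equation:inf}), (\ref{equation:exponent}) and superadditivity, the limits
$$\INF(g)=\lim_{k\to\infty}\frac{\inf g^k}{k},\qquad \SUP(g)=\lim_{k\to\infty}\frac{\sup g^k}{k}=-\INF(g^{-1})$$
exist. They are conjugacy invariants, and $\INF(g^k)=k\INF(g)$ for $k\geq1$. Moreover
\begin{equation}
\label{equation:stable}
\inf g\leq\INF(g)\leq\varepsilon(g)/N\leq\SUP(g)\leq\sup g.
\end{equation}

\subsection{The Lawrence--Krammer matrices}

We take the representation in Krammer's form \cite{Kr}. It acts on the free $\Z[q^{\pm1},t^{\pm1}]$-module of rank $N$ with basis $v_{ij}$, $1\leq i<j\leq n$, by
$$\begin{array}{lll}
\sigma_kv_{k,k+1}&=tq^2v_{k,k+1},&\\
\sigma_kv_{ik}&=(1-q)v_{ik}+qv_{i,k+1},&i<k,\\
\sigma_kv_{i,k+1}&=v_{ik}+tq^{k-i+1}(q-1)v_{k,k+1},&i<k,\\
\sigma_kv_{kj}&=tq(q-1)v_{k,k+1}+qv_{k+1,j},&k+1<j,\\
\sigma_kv_{k+1,j}&=v_{kj}+(1-q)v_{k+1,j},&k+1<j,\\
\sigma_kv_{ij}&=v_{ij}+tq^{k-i}(q-1)^2v_{k,k+1},&i<k,\ k+1<j,\\
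\sigma_kv_{ij}&=v_{ij},&j<k\text{ or }k+1<i.
\end{array}$$
Modulo the eigenvector $v_{k,k+1}$, these formulas give $(\sigma_k-1)(\sigma_k+q)=0$. Hence the matrix of $\sigma_k$ satisfies
\begin{equation}
\label{equation:cubic}
(\sigma_k-tq^2)(\sigma_k-1)(\sigma_k+q)=0.
\end{equation}
We need two of Krammer's results.
\begin{itemize}
\item[(K1)] \cite[Lemma 3.2]{Kr} \ $\Delta v_{n+1-j,\,n+1-i}=tq^{i+j-1}v_{ij}$.
\item[(K2)] \cite[Theorem 6.1]{Kr} \ If $b\in\B_n^+$ and $b\notin\Delta\B_n^+$, then the matrix of $b$ does not vanish at $t=0$, as a matrix over $\Z[q^{\pm1}]$.
\end{itemize}
From now on $\rho:\B_n\to GL_N(\Q[t^{\pm1}])$ denotes this representation with $q=1/2$.

It will be convenient to allow real exponents. Let $\mathcal R$ be the ring of finite sums $\sum a_rt^r$ with $a_r\in\Q$ and $r\in\R$. A nonzero matrix $M$ over $\mathcal R$ can be written uniquely as $\sum M_rt^r$ with rational matrices $M_r$. Let $\nu(M)$ be the least $r$ with $M_r\neq0$, and put $\nu(0)=+\infty$. We use the same notation for elements of $\mathcal R$. The elements with $\nu\geq0$ form a $\Q$-algebra $\mathcal R_+$.

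We say that $M\neq0$ is {\it positively led} if the entries of $M_{\nu(M)}$ are all nonnegative. Nonzero nonnegative matrices cannot cancel. So if $M_1,\dots,M_l$ are positively led and of the same size, then
\begin{equation}
\label{equation:no cancellation}
\nu(M_1+\dots+M_l)=\min_i\nu(M_i).
\end{equation}

The next lemma restates Krammer's results in the form we shall use.

\begin{lemma}
\label{lemma:led}
For every $g\in\B_n$ the matrix $\rho(g)$ is positively led, and $\nu(\rho(g))=\inf g$.
\end{lemma}

\pf Write $g=\Delta^pb$, where $p=\inf g$ and $b\in\B_n^+\setminus\Delta\B_n^+$. The matrices of the generators are polynomial in $t$, and at $t=0$ their entries lie in $\{0,1,q,1-q\}$. So at $t=0$ each entry of the matrix of $b$ is a sum of terms $q^i(1-q)^j$. By (K2) at least one of these sums is nonempty. Setting $q=1/2$, we see that the constant term $C$ of $\rho(b)$ is nonnegative and nonzero.

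By (K1), $\rho(\Delta)=tP$, where $P$ is a permutation matrix times a positive diagonal matrix. Every power of $P$, positive or negative, is therefore nonnegative and invertible. Thus $\rho(g)=t^pP^pC+(\text{higher powers of }t)$, with $P^pC$ nonnegative and nonzero. \endpf

\begin{lemma}
\label{lemma:trace}
For every $g\in\B_n$ we have $\nu(\tr\rho(g))\geq\INF(g)$.
\end{lemma}

\pf Extend the $t$-adic valuation $\nu$ to an algebraic closure of $\Q((t))$, and let $\lambda$ be an eigenvalue of $\rho(g)$. Then $\lambda^k$ is an eigenvalue of $\rho(g^k)$. By Lemma \ref{lemma:led} the entries of this matrix have valuation at least $\inf g^k$, so $k\nu(\lambda)\geq\inf g^k$. Letting $k\to\infty$ gives $\nu(\lambda)\geq\INF(g)$. The trace is the sum of the eigenvalues. \endpf

\section{The matrix of a system of inequalities}
\label{section:walks}

A {\it system} is a finite directed graph, with loops and multiple edges allowed, in which each edge $e$ carries a braid $g_e\in\B_n$ and a real {\it weight} $p_e$. When the weights are integers, a {\it solution} is a choice of a braid $x_u$ for each vertex $u$ such that
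\begin{equation}
\label{equation:system}
\inf(x_u^{-1}g_ex_v)\geq p_e\qquad\text{for every edge } e:u\to v.
\end{equation}
The summit problem (\ref{equation:summit}) is the system with one vertex, a loop $(g_i,p_i)$ for each lower bound, and a loop $(g_i^{-1},-r_i)$ for each upper bound.

For a directed walk $\gamma=e_1\cdots e_k$ put
$$|\gamma|=k,\qquad g_\gamma=g_{e_1}\cdots g_{e_k},\qquad p_\gamma=p_{e_1}+\dots+p_{e_k}.$$
We include the empty walk at each vertex, for which $g_\gamma=1$ and $p_\gamma=0$.

Suppose the graph has $s$ vertices, and put $d=sN$. The {\it matrix of the system} is the $d\times d$ matrix $A$ over $\mathcal R$ whose $(u,v)$ block is
$$A_{uv}=\sum_{e:u\to v}t^{-p_e}\rho(g_e).$$
Multiplying out, the $(u,v)$ block of $A^k$ is
\begin{equation}
\label{equation:powers}
(A^k)_{uv}=\sum_\gamma t^{-p_\gamma}\rho(g_\gamma),
\end{equation}
where $\gamma$ runs over the walks of length $k$ from $u$ to $v$.

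\begin{lemma}
\label{lemma:walks}
For any system, with real weights, the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $\INF(g_\gamma)\geq p_\gamma$ for every closed walk $\gamma$ with $1\leq|\gamma|\leq d$.
\item[{\rm(ii)}] $\tr A^k\in\mathcal R_+$ for $1\leq k\leq d$.
\item[{\rm(iii)}] The characteristic polynomial of $A$ has its coefficients in $\mathcal R_+$.
\item[{\rm(iv)}] The numbers $\inf g_\gamma-p_\gamma$, as $\gamma$ runs over all walks, are bounded below.
\end{enumerate}
When these conditions hold, the minimum in {\rm(iv)} is attained by a walk of length less than $d$.
\end{lemma}

\pf {\bf (i) implies (ii):} By (\ref{equation:powers}), $\tr A^k$ is the sum of the terms $t^{-p_\gamma}\tr\rho(g_\gamma)$ over the closed walks of length $k$. Each term lies in $\mathcal R_+$ by Lemma \ref{lemma:trace}.

{\bf (ii) implies (iii):} By Newton's identities, the coefficients of the characteristic polynomial are rational polynomials in $\tr A,\dots,\tr A^d$.

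{\bf (iii) implies (iv):} By the Cayley--Hamilton theorem, every power $A^k$ is a linear combination of $1,A,\dots,A^{d-1}$ with coefficients in $\mathcal R_+$. Hence
\begin{equation}
\label{equation:bounded}
\nu(A^k)\geq\min_{0\leq j<d}\nu(A^j)\qquad\text{for all } k\geq0.
\end{equation}
Every term on the right of (\ref{equation:powers}) is positively led, by Lemma \ref{lemma:led}. Applying (\ref{equation:no cancellation}) in each block, we obtain
\begin{equation}
\label{equation:key}
\nu(A^k)=\min_{|\gamma|=k}\,(\inf g_\gamma-p_\gamma),
\end{equation}
where the minimum over an empty set is $+\infty$. Together, (\ref{equation:bounded}) and (\ref{equation:key}) prove (iv) and the last sentence of the lemma.

{\bf (iv) implies (i):} Apply (iv) to the walk that goes $k$ times around $\gamma$, divide by $k$, and let $k\to\infty$. \endpf

{\bf Remark 1.} Equation (\ref{equation:key}) is the step that is special to braids. For an arbitrary family of matrices only the inequality $\geq$ holds, and the sum of the family may say nothing about its members. The sum of $M$ and $-M$ is an example.

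\section{Detecting positivity}
\label{section:detecting}

We can now pass from a bound on all products to an actual solution. The construction is the familiar one of shortest-path potentials, with the meet of the braid lattice in place of the minimum of real numbers.

\begin{theorem}
\label{theorem:criterion}
Consider a system with $s$ vertices and integer weights. Let $A$ be its matrix and let $d=sN$. The following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] The inequalities {\rm(\ref{equation:system})} have a solution.
\item[{\rm(b)}] $\INF(g_\gamma)\geq p_\gamma$ for every closed walk $\gamma$ with $1\leq|\gamma|\leq d$.
\item[{\rm(c)}] No negative power of $t$ occurs in $\tr A,\tr A^2,\dots,\tr A^d$.
\item[{\rm(d)}] No negative power of $t$ occurs in the characteristic polynomial of $A$.
\end{enumerate}
If there is a solution, then there is one with $\Delta^{-(d-1)\delta}\preceq x_u\preceq1$ for all $u$, where $\delta$ is the largest of $0$ and the numbers $p_e-\inf g_e$.
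\end{theorem}

\pf Conditions (b), (c) and (d) are equivalent by Lemma \ref{lemma:walks}.

Assume (a), and let $\gamma$ be a closed walk at $u$. Multiply the braids $x_v^{-1}g_ex_w$ along $\gamma$ and use (\ref{equation:inf}). This gives $\inf(x_u^{-1}g_\gamma x_u)\geq p_\gamma$. Since $\INF$ is a conjugacy invariant, (\ref{equation:stable}) gives (b).

Now assume (b). A walk of length less than $d$ has $\inf g_\gamma-p_\gamma\geq-(d-1)\delta$, by (\ref{equation:inf}). By Lemma \ref{lemma:walks} the same bound holds for all walks. So for each vertex $u$ the set
$$W_u=\{g_\gamma\Delta^{-p_\gamma}:\ \gamma\text{ is a walk starting at }u\}$$
is bounded below by $\Delta^{-(d-1)\delta}$. It contains $1$, from the empty walk. Let $x_u$ be its meet, so that $\Delta^{-(d-1)\delta}\preceq x_u\preceq1$.

Let $e:u\to v$ be an edge. The map $f(y)=g_e\,y\,\Delta^{-p_e}$ is an automorphism of the ordered set $\B_n$, and so it preserves meets. It sends the element of $W_v$ defined by $\gamma$ to the element of $W_u$ defined by $e\gamma$. Thus $f(W_v)\subset W_u$, and
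$$x_u=\bigwedge W_u\ \preceq\ \bigwedge f(W_v)=f(x_v)=g_ex_v\Delta^{-p_e}.$$
This says that $x_u^{-1}g_ex_v\Delta^{-p_e}$ is positive, which is (\ref{equation:system}). \endpf

For a single braid the result takes the following form.

\begin{corollary}
\label{corollary:one braid}
For $g\in\B_n$,
$$\INF(g)=\min_{1\leq k\leq N}\frac{\nu(\tr\rho(g)^k)}{k},$$
and the summit infimum of $g$ is the integer part of this number. In particular, $g$ is conjugate to a positive braid if and only if the characteristic polynomial of $\rho(g)$ has its coefficients in $\Q[t]$.
\end{corollary}

\pf Call the right hand side $p$. It is finite, since $\rho(g)$ is not nilpotent. Lemma \ref{lemma:trace}, applied to the powers of $g$, gives $p\geq\INF(g)$. The system with one loop $(g,p)$ satisfies (ii) of Lemma \ref{lemma:walks}, so (i) gives $\INF(g)\geq p$. The other two statements are Theorem \ref{theorem:criterion} for one loop with an integer weight. \endpf

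The equality of the summit infimum with $\lfloor\INF(g)\rfloor$ is the theorem of Lee and Lee mentioned in the introduction. What is added here is the trace formula. For several braids we obtain a local-to-global principle.

\begin{corollary}
\label{corollary:several braids}
For $g_1,\dots,g_m\in\B_n$ the following are equivalent.
\begin{enumerate}
\item There is a braid $x$ such that every $x^{-1}g_ix$ is positive.
\item Every product of at most $N$ of the $g_i$, with repetitions allowed, is conjugate to a positive braid.
\item The characteristic polynomial of $\rho(g_1)+\dots+\rho(g_m)$ has its coefficients in $\Q[t]$.
\end{enumerate}
\end{corollary}

\pf Apply Theorem \ref{theorem:criterion} to the system with one vertex and the loops $(g_i,0)$. By Corollary \ref{corollary:one braid}, a braid $w$ has $\INF(w)\geq0$ exactly when it is conjugate to a positive braid. \endpf

{\bf Example:} In $\B_3$ let $a=\sigma_1$ and $b=\sigma_2^2\sigma_1\sigma_2^{-2}$. Each is conjugate to a generator. Since $\sigma_1\sigma_2^2\sigma_1=\Delta^2\sigma_2^{-2}$, we have $ab=\Delta^2\sigma_2^{-4}$. By (K1), $\Delta^2$ acts as the scalar $t^2q^6$, while $\sigma_2$ has the eigenvalues $tq^2$, $1$ and $-q$. Hence
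$$\tr\rho(ab)=q^{-2}t^{-2}+(q^2+q^6)t^2,\qquad q=1/2.$$
The first term shows that $a$ and $b$ cannot be made positive together. The best possible common lower bound for their infima is $-1$, and conjugation by $\sigma_2$ attains it.

\bigskip
{\bf Example:} The number $N$ in Corollary \ref{corollary:several braids} cannot be replaced by any number smaller than $n$. Let $c=\sigma_1\cdots\sigma_{n-1}$ and put $a_i=c^{i-1}\sigma_1c^{1-i}$ for $1\leq i\leq n$. Then $a_i=\sigma_i$ for $i<n$, and conjugation by $c$ permutes the $n$ distinct braids $a_i$ cyclically. So any $n-1$ of them can be made positive together, and every product of fewer than $n$ of them is conjugate to a positive braid. However, a positive conjugate of $a_i$ has exponent sum $1$, and so is one of the $n-1$ generators. Thus no conjugation makes all $n$ of them positive. In particular the bound $N=3$ is sharp for $\B_3$.

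\section{Detecting displacement by short products}
\label{section:displacement}

Put $\|g\|=\max(\sup g,-\inf g)$. By (\ref{equation:inf}) this function is symmetric and subadditive. It is comparable with the word length $|g|$ in the generators $\sigma_i^{\pm1}$:
$$\|g\|\leq|g|\leq3N\|g\|.$$
For the second inequality, let $r=\|g\|$ and write $g=\Delta^{-r}b$ with $1\preceq b\preceq\Delta^{2r}$. The translation length of $g$ is
$$\tau(g)=\lim_{k\to\infty}\frac{\|g^k\|}{k}=\max(\SUP(g),-\INF(g)).$$

Modulo the center, the corresponding quantities are
$$\len g=\sup g-\inf g,\qquad \LEN(g)=\SUP(g)-\INF(g).$$
A braid is {\it periodic} if some positive power of it is central. A periodic braid has $\LEN(g)=0$. For a set $S$ of braids, $S^k$ denotes the set of products of $k$ elements of $S$.

\begin{theorem}
\label{theorem:displacement}
Let $S\subset\B_n$ be finite and nonempty, with $S=S^{-1}$. Put
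$$T=\max_{1\leq k\leq N}\ \max_{w\in S^k}\frac{\tau(w)}{k},\qquad
D=\max_{1\leq k\leq N}\ \max_{w\in S^k}\frac{\LEN(w)}{k}.$$
\begin{enumerate}
\item[{\rm(a)}] $\displaystyle\min_{x\in\B_n}\max_{g\in S}\|x^{-1}gx\|=\lceil T\rceil$.
\item[{\rm(b)}] $\displaystyle\lim_{k\to\infty}\frac1k\max_{w\in S^k}\|w\|=T$.
\item[{\rm(c)}] $\displaystyle D\leq\min_{x\in\B_n}\max_{g\in S}\len(x^{-1}gx)<2D+2$.
\item[{\rm(d)}] If the subgroup generated by $S$ has infinite image modulo the center of $\B_n$, then some product of at most $N$ elements of $S$ is not periodic.
\end{enumerate}
\end{theorem}

\pf In each part we use a system with one vertex and one loop for each $g\in S$, so that $d=N$. Since $S=S^{-1}$, each $S^k$ is closed under inversion. Hence $T$ is also the largest value of $-\INF(w)/k$ over $w\in S^k$ and $1\leq k\leq N$.

\medskip
{\bf Proof of (a):} Let $r$ be an integer and give every loop the weight $-r$. As $S=S^{-1}$, a solution is a braid $x$ with $\|x^{-1}gx\|\leq r$ for all $g\in S$. By Theorem \ref{theorem:criterion} it exists exactly when $T\leq r$.

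\medskip
{\bf Proof of (b):} Give every loop the real weight $-T$. Condition (i) of Lemma \ref{lemma:walks} holds. So there is a constant $C$ with $\inf w\geq-kT-C$ for all $k$ and all $w\in S^k$. Applying this to $w^{-1}$ as well gives $\|w\|\leq kT+C$.

For the reverse inequality choose $j\leq N$ and $w\in S^j$ with $\tau(w)=jT$. The set $S^k$ contains $w^{\lfloor k/j\rfloor}w'$ for some product $w'$ of fewer than $j$ elements of $S$. The norm of this braid is at least $\lfloor k/j\rfloor jT-\|w'\|$, and $\|w'\|$ is bounded independently of $k$.

\medskip
{\bf Proof of (c):} The function $\len$ is subadditive, and $\LEN$ is a conjugacy invariant bounded above by $\len$. This gives the first inequality.

For the second, give the loop $g$ the weight $\lfloor\varepsilon(g)/N-D\rfloor$. For $w\in S^k$ with $k\leq N$, (\ref{equation:stable}) gives
$$\INF(w)\geq\varepsilon(w)/N-\LEN(w)\geq\varepsilon(w)/N-kD.$$
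So condition (b) of Theorem \ref{theorem:criterion} holds, and there is a solution $x$. Using both $g$ and $g^{-1}$, we find
$$\varepsilon(g)/N-D-1<\inf(x^{-1}gx)\leq\sup(x^{-1}gx)<\varepsilon(g)/N+D+1.$$

\medskip
{\bf Proof of (d):} Suppose that all these products are periodic. Then each has $\INF(w)=\varepsilon(w)/N$, by (\ref{equation:stable}). Give the loop $g$ the real weight $\varepsilon(g)/N$. By Lemma \ref{lemma:walks} there is a constant $C$ with $\inf w\geq\varepsilon(w)/N-C$ for every $w$ in the subgroup. Applying this to $w$ and to $w^{-1}$ gives $\len w\leq2C$. Only finitely many braids modulo $\Delta^2$ satisfy this bound. \endpf

{\bf Remark 2.} Parts (a) and (b) say that the joint minimal displacement and the joint growth rate of $S$ are both read from the translation lengths of products whose length is bounded independently of $S$. They are the analogues, for the action of $\B_n$ on itself, of the inequalities in \cite{Bo,BF}, and here they are equalities.

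\section{Deciding the criterion in parallel}
\label{section:complexity}

A system with integer weights is given to an algorithm as a list of edges. The braids $g_e$ are words in the $\sigma_i^{\pm1}$, and the integers $n$ and $p_e$ are written in unary. We write $L$ for the length of the input.

We use two known facts. Products of lists of integer matrices can be computed in ${\rm NC}^2$ \cite{Co}. An integer can be converted from its residues modulo small primes to binary in logarithmic space \cite{CDL}.

\begin{theorem}
\label{theorem:complexity}
Whether a system with integer weights has a solution can be decided in ${\rm NC}^2$, with $n$ part of the input. If $n$ and the number of vertices are fixed, it can be decided in deterministic logarithmic space, for any number of edges.

In particular the summit problem is in ${\rm NC}^2$, and for each fixed $n$ it is in logarithmic space.
\end{theorem}

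\pf We test condition (c) of Theorem \ref{theorem:criterion}. The matrices $\rho(\sigma_i)$ are given explicitly. Equation (\ref{equation:cubic}) expresses $\rho(\sigma_i)^{-1}$ as $t^{-1}$ times a quadratic polynomial in $\rho(\sigma_i)$ with coefficients in $\Z[1/2][t]$. So there is an integer $a=O(n)$ such that, with $\theta=2^at$, each matrix $\theta\rho(\sigma_i^{\pm1})$ has entries in $\Z[t]$ of bounded degree, with coefficients of $O(n)$ bits. These matrices can be written down in logarithmic space.

Put $H=\theta^Lt^LA$. An edge $e$ labelled by the word $y_1\cdots y_l$ contributes to $H$ the block
$$\theta^{L-l}\,t^{L-p_e}\prod_{j=1}^l\theta\rho(y_j),$$
which has entries in $\Z[t]$. We have $\tr H^k=2^{aLk}t^{2Lk}\tr A^k$. So condition (c) says that $t^{2Lk}$ divides $\tr H^k$ for $1\leq k\leq d$.

The sum of the absolute values of all the coefficients of a polynomial matrix is submultiplicative, and $d$ is polynomial in $L$. Hence there is an integer $M$, a fixed polynomial in $L$, such that all coefficients of $\tr H,\dots,\tr H^d$ have absolute value less than $2^M$. If $f\in\Z[t]$ has coefficients of this size, then $t^j$ divides $f$ exactly when $2^{Mj}$ divides the integer $f(2^M)$. This is seen by looking at the lowest nonzero coefficient of $f$.

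We may therefore substitute $t=2^M$ at the outset. The algorithm has four stages:
\begin{enumerate}
\item Multiply the integer matrices along each edge.
\item Add the results to form $H$.
\item Compute $\tr H^k$ for all $k\leq d$.
\item Inspect the last $2LkM$ binary digits of each trace.
\end{enumerate}
Each stage is in ${\rm NC}^2$, which proves the first statement.

When $n$ and the number of vertices are fixed, all the matrices have fixed size. A product of such matrices can be accumulated modulo a prime of $O(\log L)$ bits in logarithmic space. Polynomially many such primes determine its entries, and \cite{CDL} converts them to binary. The additions and the last stage also need only logarithmic space, and so does the composite of the four stages. \endpf

\begin{corollary}
\label{corollary:computing}
The following can be computed in ${\rm NC}^2$, and in logarithmic space for each fixed $n$.
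\begin{enumerate}
\item The summit infimum and summit supremum of a braid, the numbers $\INF$ and $\SUP$, and whether the braid is conjugate to a positive braid.
\item Whether finitely many given braids can be made positive by one conjugation.
\item The joint minimal displacement $\min_x\max_i\|x^{-1}g_ix\|$ of finitely many given braids.
\end{enumerate}
\end{corollary}

\pf The computation in the proof of Theorem \ref{theorem:complexity} also gives the valuations of the traces. So the first item follows from Corollary \ref{corollary:one braid}, applied to $g$ and to $g^{-1}$. The second is an instance of the summit problem. For the third, the answer lies between $0$ and $L$, and we test all of these values, either in parallel or in turn. \endpf

\section{Questions, Comments and Conjectures}
\label{section:questions}

We close with the problems that our method leaves open.

\begin{enumerate}
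\item A question: Can the solution $x_u$ in Theorem \ref{theorem:criterion} be written down in ${\rm NC}$? It is a meet of braids, and equation (\ref{equation:no cancellation}) computes the infimum of a meet, but not a word for it. The same difficulty arises for Garside's normal form, whose initial segments for a positive braid $g$ are the meets $g\wedge\Delta^k$. We have not been able to extend the normal form algorithm of \cite{EK} to $n\geq4$.

\item A question: Is the conjugacy problem in $\B_n$ in logarithmic space? Corollary \ref{corollary:computing} supplies the numerical invariants with which the Garside algorithms begin. The equation $x^{-1}gx=h$, however, is not of the form (\ref{equation:system}).

\item A question: What is the least number that can replace $N$ in Corollary \ref{corollary:several braids}? By the second example in Section \ref{section:detecting} it lies between $n$ and $n(n-1)/2$.

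\item A comment: Sections \ref{section:walks} and \ref{section:detecting} use the representation only through Lemma \ref{lemma:led}. Theorem \ref{theorem:criterion} therefore holds for any Garside group with a representation satisfying that lemma, with $N$ replaced by the dimension. The representations of Artin groups of spherical type constructed in \cite{CW,Di} are natural candidates.

\item A conjecture: We expect an inequality like Theorem \ref{theorem:displacement}(c), with other constants, to hold for the word metric on every mapping class group. Our argument does not reach this case, since it depends both on the lattice order and on the representation.
\end{enumerate}

\end{document}
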